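\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\oo}{\mathbb{O}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\debar}{\overline{\partial}}
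\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}

\title{\bf The Representation Formula for $T$-regular functions:\\ sharp stability and sufficient families of slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Representation Formula of Ghiloni and Stoppato rebuilds a function from one slice of a $T$-symmetric $T$-slice domain, provided the function is monogenic on every slice. This work weakens that hypothesis in two independent ways, over any alternative $*$-algebra. First, the Cauchy-Riemann equations may be violated by $\eps$. For bounded functions, the formula then holds on compact sets up to a power of $\eps$. On the unit ball with slices of dimension $m+1$, the worst error within radius $r$ has the exact order $\eps^\theta(\log\frac1\eps)^{\frac{m-1}2-\theta}$, where $\theta=1-\frac4\pi\arctan r$. Second, the equations may be imposed on an arbitrary family of slices only. We characterize the families along which the formula persists, for arbitrary, for continuous and for smooth functions. The three answers are different, and the last one yields a theorem of Forelli type.
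\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Much of slice analysis rests on representation formulas. For the quaternionic slice-regular functions of Gentili and Struppa~\cite{advances}, the work~\cite{cgss} showed that, on a symmetric slice domain, the values along one complex plane determine all other values by an algebraic rule. Slice-monogenic functions~\cite{css} and generalized partial-slice monogenic functions~\cite{xs} obey the same rule. Ghiloni and Stoppato gathered these classes, along with monogenic functions, in the theory of \emph{$T$-regular} functions~\cite{unifiednotion,unifiedtheory}. There, a hypercomplex subspace is covered by $(m+1)$-dimensional slices, indexed by a product $\torus$ of $\tau$ spheres, and a function is $T$-regular when it is monogenic on every slice. Their Representation Formula,~\cite[Theorem 7.7]{unifiedtheory}, concerns a $T$-regular function $f$ on a $T$-symmetric $T$-slice domain, with values in an associative $*$-algebra. It asserts that
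\begin{equation}\label{eq:RF}
f(\alpha+\beta J)=2^{-\tau}\sum_{K,H\subseteq\{1,\ldots,\tau\}}(-1)^{|K\cap H|}\,J_KI_K^{-1}f(\alpha+\overline\beta^HI)
\end{equation}
for all $I,J\in\torus$, so that $f$ is strongly $T$-regular and real analytic.

For $\tau=1$, the formula has since been proven over the octonions~\cite{xsoct} and over alternative $*$-algebras~\cite{hsx}. Quaternionic versions on non-symmetric domains can be found in~\cite{drs,local,beyond}, and strongly $T$-regular functions are described through Dunkl operators in~\cite{bp}. As far as we know, all available versions require the Cauchy-Riemann equations to hold \emph{exactly} and on \emph{all} slices. We remove each of these requirements in turn.

Suppose first that $\Vert f\Vert\leq1$ and that the equations hold up to an error $\eps$. We prove that~\eqref{eq:RF} holds up to $O(\eps^\gamma)$, for some $\gamma>0$, on each compact subset of any $T$-symmetric $T$-slice domain. On the unit ball we determine the exact order of the worst error on every compact set (Theorem~\ref{thm:main}). On the concentric ball of radius $r$, it is
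\[\eps^{\theta}\Big(\log\frac1\eps\Big)^{\frac{m-1}2-\theta},\qquad\theta=1-\frac4\pi\arctan r\,,\]
unless the theory has just one slice. The worst distance from $f$ to the strongly $T$-regular functions has the same order. For $m=1$, we obtain the exact order whenever the slices are bounded and simply connected.

Suppose instead that $f$ is monogenic only on the slices indexed by a set $E\subseteq\torus$. We show that the only obstructions to~\eqref{eq:RF} for $I,J\in E$ are identities with separated variables holding on $E$; when $\tau=2$, these read $g_1(J_2)=g_2(J_1)$. Arbitrary functions $f$ are governed by arbitrary identities, continuous functions by continuous identities, and smooth functions by \emph{polynomial} identities (Theorem~\ref{thm:slices}). The case $E=\torus$ gives back~\cite[Theorem 7.7]{unifiedtheory}.

Several of our tools have a history. The intertwining property in Lemma~\ref{lem:R} is an operator form of~\cite[Lemma 7.6]{unifiedtheory}. H\"older stability with an unspecified exponent is classical for elliptic Cauchy problems~\cite{arrv,km}, and in the plane the role of harmonic measure is known from the two-constants theorem~\cite{ransford}. Our upper bounds use Carleman's device of damping the Cauchy kernel~\cite{carleman}; for explicit Carleman functions in higher dimensions, see~\cite{yarmukhamedov}. What we add here is a kernel adapted to the toroidal coordinates of the ball, together with examples that match it up to a constant factor. The idea of combining smoothness at one point with regularity along slices is Forelli's~\cite{forelli}, and algebraic curves with separated variables were studied in~\cite{fm}.

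Two questions are not settled here: the exact order of stability on domains other than balls when $m\geq2$, and the analog of Theorem~\ref{thm:slices} for the classes $\Cl^r$ with $1\leq r<\infty$. The sections are arranged in this way.

Section~\ref{sec:prelim} sets the notation and moves all slices of a function to a single base slice. The standard properties of monogenic functions stated in Subsection~\ref{subsec:monogenic} are proven in the Appendix.

Section~\ref{sec:cauchy} estimates almost monogenic functions that vanish on a hyperplane. Subsection~\ref{subsec:planar} treats planar domains. Subsections~\ref{subsec:fields} to~\ref{subsec:lower} treat balls of higher dimension.

Section~\ref{sec:stability} deduces the stability of the Representation Formula.

Section~\ref{sec:slices} deals with families of slices and depends on Section~\ref{sec:prelim} only.

\section{Slices, walls and transfer operators}\label{sec:prelim}

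The goal of this section is to recast~\eqref{eq:RF} as the equality of two functions on one domain of $\rr^{m+1}$.

\subsection{$T$-regular functions}

We adopt the terminology of~\cite{unifiedtheory}.

\begin{assumption}
$A$ is an alternative real $*$-algebra of finite dimension and $V\subseteq A$ is a subspace with a hypercomplex basis $(v_0,\ldots,v_n)$. Thus, $v_0=1$, while $v_1,\ldots,v_n$ anticommute and satisfy $v_s^c=-v_s$, $v_s^2=-1$. We fix a list of steps $T=(t_0,\ldots,t_\tau)$, with $\tau\geq1$ and $0\leq t_0<\ldots<t_\tau=n$, and we set $m:=t_0+\tau$.
\end{assumption}

\begin{remark}
Let $L_x:A\to A$ be left multiplication by $x$. Alternativity gives $L_x^2=L_{x^2}$. By polarization, $L_{v_1},\ldots,L_{v_n}$ anticommute and have square $-1$, so they generate a finite group. Averaging over this group, we obtain a scalar product on $A$ for which they are orthogonal, whence skew-symmetric. We fix such a scalar product, with $\Vert1\Vert=1$. Then $(v_0,\ldots,v_n)$ is orthonormal and $\Vert xa\Vert=\Vert x\Vert\Vert a\Vert$ for $x\in V,a\in A$. Another norm on $A$ would only change the constants in our estimates.
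\end{remark}

Each $x\in V$ splits as $x=x^0+x^1+\ldots+x^\tau$, where $x^0$ lies in the \emph{mirror} $\rr_{0,t_0}:=\Span(v_0,\ldots,v_{t_0})$ and $x^h\in\Span(v_{t_{h-1}+1},\ldots,v_{t_h})$ for $h\geq1$. The \emph{$T$-torus} $\torus$ is the product of the unit spheres of the latter $\tau$ spaces. We call the $h$-th step \emph{long} if $t_h-t_{h-1}\geq2$. For $\beta\in\rr^\tau$ and $J\in\torus$, we write $\beta J:=\beta_1J_1+\ldots+\beta_\tau J_\tau$. For $H\subseteq\{1,\ldots,\tau\}$, the vector $\overline\beta^H$ is obtained by changing the sign of $\beta_h$ for each $h\in H$. A subset of $\rr_{0,t_0}\times\rr^\tau=\rr^{m+1}$ is \emph{invariant} if all maps $(\alpha,\beta)\mapsto(\alpha,\overline\beta^H)$ preserve it. To an invariant set $\Gamma$ we associate
\[\Omega_\Gamma:=\{\alpha+\beta J:(\alpha,\beta)\in\Gamma,\ J\in\torus\}\,.\]

\begin{assumption}
$D$ is an invariant connected open subset of $\rr^{m+1}$ that meets $\rr_{0,t_0}\times\{0\}$. Equivalently, $\Omega_D$ is a $T$-symmetric $T$-slice domain. We call $W_h:=D\cap\{\beta_h=0\}$ the $h$-th \emph{wall}.
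\end{assumption}

\begin{definition}
For $f:\Omega_D\to A$ and $J\in\torus$, define $f^J:D\to A$ by $f^J(\alpha,\beta):=f(\alpha+\beta J)$ and set
\[\debar_J:=\sum_{s=0}^{t_0}L_{v_s}\partial_{\alpha_s}+\sum_{h=1}^\tau L_{J_h}\partial_{\beta_h}\,.\]
The function $f$ is \emph{$T$-regular} if $f^J\in\Cl^1(D,A)$ and $\debar_Jf^J\equiv0$ for all $J\in\torus$.
\end{definition}

For $K=\{k_1<\ldots<k_p\}$, let $J_K$ denote the isometry $L_{J_{k_1}}\circ\cdots\circ L_{J_{k_p}}$ of $A$, with $J_\emptyset:=\mathrm{id}$. A function on $D$ has \emph{parity $K$} if it is odd in $\beta_h$ for $h\in K$ and even in $\beta_h$ for $h\notin K$. Given functions $F_K:D\to A$ of parity $K$, the formula $f(\alpha+\beta J)=\sum_KJ_KF_K(\alpha,\beta)$ defines a function on $\Omega_D$, see~\cite[Lemma 8.4]{unifiedtheory}. Such an $f$ is called a \emph{$T$-function}, and \emph{strongly $T$-regular} if it is also $T$-regular. Strongly $T$-regular functions are real analytic by~\cite[Proposition 8.9]{unifiedtheory}. The same argument, based on Whitney's theorem on even functions as stated in~\cite[Remark 6.4]{unifiedtheory}, shows that $f$ is $\Cl^\infty$ when all the $F_K$ are.

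\subsection{Transfer operators}

\begin{definition}
For $u:D\to A$ and $I,J\in\torus$, we set
\[u_K(\alpha,\beta):=2^{-\tau}\sum_H(-1)^{|K\cap H|}u(\alpha,\overline\beta^H)\,,\qquad R_{J,I}u:=\sum_KJ_KI_K^{-1}u_K\,.\]
\end{definition}

Thus, $u=\sum_Ku_K$ is the unique decomposition of $u$ in which $u_K$ has parity $K$. Formula~\eqref{eq:RF} reads $f^J=R_{J,I}f^I$, and every $T$-function satisfies it.

\begin{lemma}\label{lem:R}
For all $I,J,O\in\torus$ and $u:D\to A$:
\begin{enumerate}
\item $R_{I,I}u=u$ and $R_{J,I}R_{I,O}u=R_{J,O}u$;
\item $\sup_\Gamma\Vert R_{J,I}u\Vert\leq2^{\tau/2}\sup_\Gamma\Vert u\Vert$ for every invariant $\Gamma\subseteq D$;
\item $\debar_JR_{J,I}u=R_{J,I}\debar_Iu$ if $u$ is $\Cl^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property {\it 1} follows from $(R_{I,O}u)_K=I_KO_K^{-1}u_K$. Property {\it 2} follows from the Cauchy-Schwarz inequality and from Parseval's identity $\sum_K\Vert u_K(\alpha,\beta)\Vert^2=2^{-\tau}\sum_H\Vert u(\alpha,\overline\beta^H)\Vert^2$.

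For $1\leq s\leq t_0$, the operator $L_{v_s}$ anticommutes with all $L_{J_k}$ and $L_{I_k}$, so it commutes with $J_KI_K^{-1}$. Now let $K'$ be the symmetric difference of $K$ and $\{h\}$. Then $L_{J_h}J_K=\pm J_{K'}$ and $L_{I_h}I_K=\pm I_{K'}$ with the same sign, whence $L_{J_h}J_KI_K^{-1}=J_{K'}I_{K'}^{-1}L_{I_h}$. Since $\partial_{\alpha_s}u_K$ has parity $K$ and $\partial_{\beta_h}u_K$ has parity $K'$, property {\it 3} holds for each $u_K$, and therefore for $u$.
\end{proof}

We fix a base point $O\in\torus$, write $\debar:=\debar_O$, and call a $\Cl^1$ function $u$ \emph{monogenic} if $\debar u\equiv0$. For $u:D\to A$, let $\ext u$ be the $T$-function with $F_K=O_K^{-1}u_K$, so that $(\ext u)^J=R_{J,O}u$. By Lemma~\ref{lem:R}, $\ext u$ is strongly $T$-regular when $u$ is monogenic. A \emph{sign change} is a map $J\mapsto(\pm J_1,\ldots,\pm J_\tau)$.

\begin{lemma}\label{lem:walls}
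Let $f:\Omega_D\to A$ be any function and set $u^J:=R_{O,J}f^J$. Then $u^J$ is unaffected by sign changes of $J$, and its restriction to $W_h$ does not depend on $J_h$. Moreover,
\begin{equation}\label{eq:difference}
f^J-R_{J,I}f^I=R_{J,O}(u^J-u^I)\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $u^J=\sum_KO_KJ_K^{-1}(f^J)_K$. Replacing $J_h$ by $-J_h$ changes the signs of both $J_K^{-1}$ and $(f^J)_K$ if $h\in K$, and of neither if $h\notin K$. On $W_h$, the terms with $h\in K$ vanish and the others do not involve $J_h$. Formula~\eqref{eq:difference} follows from Lemma~\ref{lem:R}.
\end{proof}

\subsection{Monogenic functions on the base slice}\label{subsec:monogenic}

If $y_0,\ldots,y_m$ are the coordinates of $(\alpha,\beta)$, listed in any order, then $\debar=\sum_{j=0}^mM_j\partial_j$, where
\begin{equation}\label{eq:clifford}
M_j^*M_k+M_k^*M_j=2\delta_{jk}=M_jM_k^*+M_kM_j^*
\end{equation}
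and the star denotes the adjoint. For $X\in\rr^{m+1}$, the operator $M_X:=\sum_jX_jM_j$ is $|X|$ times an isometry. A vector field $X$ is called \emph{harmonic} if $\partial_jX_k=\partial_kX_j$ for all $j,k$ and $\dv X=0$. An example, away from the origin, is $\E(y):=\sigma_m^{-1}|y|^{-m-1}y$, where $\sigma_m$ is the area of the unit $m$-sphere. The next facts are standard in Clifford analysis, see~\cite{ghs}.

\begin{proposition}\label{prop:standard}
\begin{enumerate}
\item A continuous function $u$ with $\debar u=0$ in the sense of distributions is harmonic, real analytic and monogenic.
\item For each $h$ and each $\kk\in\nn^{m+1}$, there is a differential operator $\mathcal D_{h,\kk}$ with constant coefficients, not involving $\partial_{\beta_h}$, such that $\partial^\kk u=\mathcal D_{h,\kk}u$ for all monogenic $u$. A monogenic function on $D$ that vanishes on a wall vanishes identically.
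\item Let $G$ be a bounded Lipschitz domain, $p\in G$ and $u\in\Cl^1(\overline G,A)$. If $X$ is the sum of $\E(\cdot-p)$ and of a harmonic field of class $\Cl^1$ on $\overline G$, then
\[\Vert u(p)\Vert\leq\int_{\partial G}|X|\,\Vert u\Vert+\int_G|X|\,\Vert\debar u\Vert\,.\]
\item If $G$ is a bounded domain, $u\in\Cl^1(G,A)$ and $\Vert\debar u\Vert\leq\eps$, then there is a monogenic $\widetilde u:G\to A$ with $\Vert u-\widetilde u\Vert\leq\eps\diam G$.
\item If $X$ is a harmonic field and $a\in A$, then $M_X^*a$ is monogenic.
\end{enumerate}
\end{proposition}

\section{Almost monogenic functions vanishing on a wall}\label{sec:cauchy}

This section contains the analytic part of the work. We fix $h$ and list the coordinates as $y=(y',y_m)$ with $y_m=\beta_h$. The notation $a(\eps)\asymp b(\eps)$ means that $a/b$ lies between two positive constants for all small $\eps>0$.

\begin{definition}
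Let $\U^h_\eps(D)$ be the set of those $u\in\Cl^1(D,A)$ such that $\Vert u\Vert\leq1$, $\Vert\debar u\Vert\leq\eps$ and $u\equiv0$ on $W_h$. For $0<\theta<1$ and $0<\eps<1$, set
\[\omega_\theta(\eps):=\eps^\theta\Big(\log\frac1\eps\Big)^{\rho-\theta},\qquad\rho:=\frac{m-1}2\,.\]
\end{definition}

\subsection{The toroidal angle}

Let $\bb$ be the open unit ball of $\rr^{m+1}$ and $\bb^+:=\bb\cap\{y_m>0\}$. On $\overline\bb$ minus its equator, we define $N>0$ and $\varphi\in[-\frac\pi2,\frac\pi2]$ by
\[N(y)\,e^{i\varphi(y)}=1-|y|^2+2iy_m\,.\]
The function $\varphi$ is the angle of the classical toroidal coordinates. Direct computation gives
\begin{equation}\label{eq:N}
N^2=(1+|y|^2)^2-4|y'|^2\leq4\,,\qquad|\nabla\varphi|=2/N\geq1\,.
\end{equation}
For $0<t\leq\frac\pi2$, the level set $\Sigma_t:=\{\varphi=t\}$ is a spherical cap, and $\Sigma_{\pi/2}$ is the upper hemisphere. The part of $\Sigma_t$ inside any ball of radius $r$ has area at most $\sigma_mr^m$, since it lies in the boundary of a convex subset of that ball. By~\eqref{eq:N} and the coarea formula, for $F\geq0$,
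\begin{equation}\label{eq:coarea}
\int_{\bb^+}F\leq\int_0^{\pi/2}\Big(\int_{\Sigma_t}F\Big)\,dt\,.
\end{equation}

We shall prove the following two results.

\begin{theorem}\label{thm:ball}
Let $\Gamma\subset\bb$ be compact, with $\varphi_*:=\max_\Gamma|\varphi|>0$, and set $\theta:=1-\frac2\pi\varphi_*$. Then
\[\sup_{u\in\U^h_\eps(\bb)}\max_\Gamma\Vert u\Vert\asymp\omega_\theta(\eps)\,.\]
The lower bound is achieved by $\Cl^\infty$ functions that vanish in a neighborhood of the wall.
\end{theorem}

\begin{theorem}\label{thm:planar}
Let $m=1$ and let $D\subset\cc$ be bounded and simply connected. Let $\theta_D(y)$ be the harmonic measure at $y$ of $D\cap\rr$ in $D\setminus\rr$, with $\theta_D:=1$ on $D\cap\rr$. If $\Gamma\subset D$ is compact and $\theta:=\min_\Gamma\theta_D<1$, then the conclusions of Theorem~\ref{thm:ball} hold with $D$ in place of $\bb$.
\end{theorem}

The proofs share some conventions. Reflection in the wall replaces $M_m$ by $-M_m$ and preserves~\eqref{eq:clifford}, so we only consider points with $y_m>0$. A small $\eps$ is written as
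\begin{equation}\label{eq:Lambda}
\eps=\Lambda e^{-\pi\Lambda/2}
\end{equation}
with $\Lambda$ large. Then $\Lambda\asymp\log\frac1\eps$ and, for $\theta=1-\frac2\pi\varphi_*$,
\begin{equation}\label{eq:omega}
\Lambda^\rho e^{\Lambda(\varphi_*-\pi/2)}=\Lambda^\rho(\eps/\Lambda)^\theta\asymp\omega_\theta(\eps)\,.
\end{equation}
The letters $c,C$ denote positive constants that depend only on $m$, $\Gamma$ and the domain. We fix a $\Cl^\infty$ function $\chi:\rr\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,+\infty)$.

\subsection{The planar case}\label{subsec:planar}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The operator $i:=M_1$ makes $A$ a complex normed space, and $\debar=2\partial_{\bar z}$. Choose a conformal map $\Psi:\bb\to D$ with $\Psi(0)\in\rr$ and $\Psi'(0)>0$. It commutes with conjugation, so it maps $\bb^+$ onto the upper half of $D$. The holomorphic function $\psi(z):=-i\log\frac{1+z}{1-z}$ has real part $\varphi$, and $N=|1-z^2|$. Hence $\theta_D\circ\Psi=1-\frac2\pi|\varphi|$, and $\theta=1-\frac2\pi\varphi_*$ with $\varphi_*:=\max_{\Psi^{-1}(\Gamma)}|\varphi|$. Koebe's distortion theorem~\cite[Theorem 1.3]{pommerenke} gives $c(1-|z|)\leq|\Psi'(z)|\leq C(1-|z|)^{-3}$. Since $1-|z|^2=N\cos\varphi$, it follows that
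\begin{equation}\label{eq:koebe}
|\Psi'(z)|\geq cN(z)\,,\quad|\Psi'(rz)|\leq CN(z)^{-3}\qquad\text{if }|\varphi(z)|\leq\tfrac\pi4,\ 0<r<1\,.
\end{equation}

Let $u\in\U^1_\eps(D)$, $p\in\Psi^{-1}(\Gamma)\cap\bb^+$ and $\frac12\leq r<1$. The function $(1-z^2)^3e^{-\Lambda\psi(z)}u(\Psi(rz))$ is $\Cl^1$ on $\overline{\bb^+}$ and vanishes on $[-1,1]$. Property {\it 3} in Proposition~\ref{prop:standard}, with $X=\E(\cdot-p)$, yields
\[\Vert u(\Psi(rp))\Vert\leq Ce^{\Lambda\varphi(p)}\big(e^{-\pi\Lambda/2}+\eps\,\mathcal J\big)\,,\qquad\mathcal J:=\int_{\bb^+}N^3e^{-\Lambda\varphi}\,\frac{|\Psi'(rz)|}{|z-p|}\,.\]
We have $\int_{\bb^+}|\Psi'(rz)|\,|z-p|^{-1}\leq C$, because $\Psi'$ is locally bounded and square integrable. If $\varphi(p)\leq\varphi_*/2$, we just use $\mathcal J\leq C$. If $\varphi(p)>\varphi_*/2$, then the region $\varphi\geq\varphi_*/4$ contributes at most $Ce^{-\Lambda\varphi_*/4}$ to $\mathcal J$. In the remaining region $|z-p|\geq c$, so its contribution is at most $C/\Lambda$ by~\eqref{eq:koebe} and~\eqref{eq:coarea}. In both cases $e^{\Lambda\varphi(p)}\mathcal J\leq Ce^{\Lambda\varphi_*}/\Lambda$. Letting $r\to1$ and using~\eqref{eq:Lambda}, we get $\Vert u(\Psi(p))\Vert\leq Ce^{\Lambda(\varphi_*-\pi/2)}$, which is the upper bound.

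For the lower bound, fix a unit vector $a\in A$ and define $u$ by
\[u(\Psi(z)):=\chi(\Lambda\varphi(z))\,(1-z^2)^2e^{\Lambda(\psi(z)-\pi/2)}a\,.\]
Then $\Vert u\Vert\leq4$. The function $(\debar u)\circ\Psi$ vanishes unless $1\leq\Lambda\varphi\leq2$. There,~\eqref{eq:N} and~\eqref{eq:koebe} bound it by $C\Lambda Ne^{-\pi\Lambda/2}/|\Psi'|\leq C\eps$. Thus, $u/C\in\U^1_\eps(D)$, while $\max_\Gamma\Vert u\Vert\geq ce^{\Lambda(\varphi_*-\pi/2)}$.
\end{proof}

The choice $D=\bb$ proves Theorem~\ref{thm:ball} for $m=1$. In the rest of this section, $m\geq2$.

\subsection{A holomorphic family of harmonic fields}\label{subsec:fields}

In higher dimensions, multiplication by $e^{\pm\Lambda\psi}$ is not available. We replace it with a superposition of Cauchy kernels, whose poles run along the complexification of a curve orthogonal to the caps $\Sigma_t$.

Fix $p\in\Gamma\cap\bb^+$ and set $\varphi_0:=\varphi(p)$, $\xi_0:=(1+|p|^2)/N(p)$ and $\xi:=2p'/N(p)$. Then $\xi_0^2-|\xi|^2=1$ by~\eqref{eq:N}, and $1\leq\xi_0\leq C$. For $y\in\overline\bb$ and $\zeta\in\cc$, define
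\[Q_0(y):=\xi_0(1+|y|^2)-2\,\xi\cdot y'\,,\qquad Q(y,\zeta):=Q_0(y)-(1-|y|^2)\cos\zeta-2y_m\sin\zeta\,.\]
We have $Q_0\geq\xi_0-|\xi|$, whence $c\leq Q_0\leq C$. Gradients will always be taken with respect to $y$. For $t\in[0,\frac\pi2]$,
\begin{equation}\label{eq:square}
Q(y,t)=(\xi_0+\cos t)\,|y-p_t|^2\,,\qquad p_t:=\frac{(\xi,\sin t)}{\xi_0+\cos t}\in\overline\bb\,,\qquad p_{\varphi_0}=p\,.
\end{equation}
Let $S$ be $\overline{\bb^+}$ minus the equator. For $y\in S$, we have $Q_0(y)-N(y)=Q(y,\varphi(y))\geq0$. We may therefore define $d=d(y)\geq0$ by $Q_0=N\cosh d$. Then $d(p)=0$ and
\begin{equation}\label{eq:Q}
Q(y,\zeta)=N\big(\cosh d-\cos(\zeta-\varphi)\big)\,.
\end{equation}
Finally, set $q:=\rho+1=\frac{m+1}2$, so that $1<q<m$. Wherever $Q\notin(-\infty,0]$, we use the principal power to define
\[Z(y,\zeta):=Q(y,\zeta)^{-q}\,\nabla Q(y,\zeta)\in\cc^{m+1}\,.\]
This function is holomorphic in $\zeta$ and $Z(y,\bar\zeta)=\overline{Z(y,\zeta)}$. We abbreviate $[r]:=\min(r,1)$.

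\begin{lemma}\label{lem:Z}
The field $Z(\cdot,\zeta)$ is harmonic wherever it is defined. If $y\in S$ and $\zeta=\varphi(y)+\delta+is$, with $0<|\delta|\leq\pi$ and $s\in\rr$, then $Z(y,\zeta)$ is defined and
\begin{equation}\label{eq:lowerQ}
|Q|\geq c\,\big[d+|s|+|\delta|\big]\,\big[\,|d-|s||+|\delta|\,\big]\,,\qquad|\nabla Q|\leq Ce^{|s|}\,.
\end{equation}
Moreover, for $0<t\leq\frac\pi2$ and $\Lambda\geq1$,
\begin{equation}\label{eq:integrals}
\int_{\Sigma_t}[d]^{-q}\leq C\,,\qquad\sup_{d\geq0}\int_\rr e^{-s^2/2}\,\big[\,|d-|s||+1/\Lambda\,\big]^{-q}\,ds\leq C\Lambda^\rho\,.
\end{equation}
\end{lemma}

\begin{proof}
With $b:=\xi_0+\cos\zeta$, we have $\nabla Q=2(by-(\xi,\sin\zeta))$. This gives the bound on $|\nabla Q|$, as well as $\sum_j(\partial_jQ)^2=4bQ$ and $\Delta Q=4qb$. Hence $\dv Z=0$. Since $Z$ is the gradient of $-Q^{-\rho}/\rho$, it is harmonic.

By~\eqref{eq:Q}, $\im Q=N\sin\delta\sinh s$ vanishes only if $s=0$ or $\delta=\pm\pi$, and in these cases $Q>0$. Furthermore,
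\[Q=2N\sinh\frac{d+s-i\delta}2\,\sinh\frac{d-s+i\delta}2\]
and, for all $r\in\rr$,
\[\Big|\sinh\frac{r\pm i\delta}2\Big|=\Big(\sinh^2\frac r2+\sin^2\frac\delta2\Big)^{1/2}\geq c\,e^{|r|/2}\,\big[|r|+|\delta|\big]\,.\]
The lower bound for $|Q|$ follows, because $Ne^{(|d+s|+|d-s|)/2}\geq Ne^d\geq Q_0\geq c$.

For $y\in\Sigma_t$, formulas~\eqref{eq:square} and~\eqref{eq:Q} give $|y-p_t|^2\leq2(\cosh d-1)$. As $|y-p_t|\leq2$, we deduce $|y-p_t|\leq2[d]$. The first estimate in~\eqref{eq:integrals} now follows from $q<m$ and from the area bound for $\Sigma_t$. The second one follows from $\int_0^\infty(r+1/\Lambda)^{-q}dr=\Lambda^\rho/\rho$.
\end{proof}

Below, vertical lines are oriented upwards. All integrands decay like a Gaussian in $\im\zeta$, which justifies the shifts of contour. All resulting fields are real, by the symmetry $\zeta\mapsto\bar\zeta$.

\subsection{The upper bound}\label{subsec:upper}

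\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ball}]
For $y\in S$ and $-\frac\pi2\leq\lambda<\varphi(y)$ with $\lambda\neq\varphi_0$, set
\[X_\lambda(y):=\frac1{2\pi i}\int_{\re\zeta=\lambda}Z(y,\zeta)\,\frac{e^{\Lambda(\varphi_0-\zeta)+(\zeta-\varphi_0)^2}}{\zeta-\varphi_0}\,d\zeta\,.\]
On the line $\re\zeta=-\frac\pi2$, we have $\re Q=Q_0+2y_m\cosh(\im\zeta)\geq c$ for all $y\in\overline{\bb^+}$. Thus, $X_{-\pi/2}$ is a harmonic field, smooth on $\overline{\bb^+}$. By the residue theorem,
\[X_\lambda(y)=\begin{cases}X_{-\pi/2}(y)&\text{if }\lambda<\varphi_0\,,\\X_{-\pi/2}(y)+Z(y,\varphi_0)&\text{if }\lambda>\varphi_0\,.\end{cases}\]
By~\eqref{eq:square}, $Z(\cdot,\varphi_0)=\kappa\,\E(\cdot-p)$ with $\kappa=2\sigma_m(\xi_0+\cos\varphi_0)^{-\rho}\geq c$. We shall use the kernel
\[X:=\E(\cdot-p)+\kappa^{-1}X_{-\pi/2}\,.\]

Whenever $\lambda\leq\varphi(y)-1/\Lambda$, Lemma~\ref{lem:Z} gives
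\begin{equation}\label{eq:Xlambda}
|X_\lambda(y)|\leq C\Lambda^\rho\,\frac{e^{\Lambda(\varphi_0-\lambda)}}{|\varphi_0-\lambda|}\,[d(y)]^{-q}\,.
\end{equation}
On $\Sigma_{\pi/2}$, take $\lambda=\frac\pi2-\frac1\Lambda$. For large $\Lambda$ we have $\lambda-\varphi_0\geq c$ and $X=\kappa^{-1}X_\lambda$. By~\eqref{eq:Xlambda} and~\eqref{eq:integrals},
\begin{equation}\label{eq:boundary}
\int_{\Sigma_{\pi/2}}|X|\leq C\Lambda^\rho e^{\Lambda(\varphi_*-\pi/2)}\,.
\end{equation}
On a general cap $\Sigma_t$, take $\lambda=\min(t,\varphi_0)-\frac1\Lambda$, so that $X_\lambda=X_{-\pi/2}$. We have
\[\frac1\Lambda\leq\varphi_0-\lambda\leq\max\Big(\varphi_*-t,\frac{\varphi_*}2\Big)+\frac1\Lambda\,,\]
and $r\mapsto e^{\Lambda r}/r$ increases for $r\geq1/\Lambda$. Therefore~\eqref{eq:Xlambda},~\eqref{eq:integrals} and~\eqref{eq:coarea} give
\begin{equation}\label{eq:volume}
\int_{\bb^+}|X|\leq C+C\Lambda^\rho\int_0^{\pi/2}e^{\Lambda\max(\varphi_*-t,\,\varphi_*/2)}\,dt\leq C\Lambda^{\rho-1}e^{\Lambda\varphi_*}\,.
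\end{equation}

Now let $u\in\U^h_\eps(\bb)$. Apply property {\it 3} in Proposition~\ref{prop:standard} on $\bb^+$ to $y\mapsto u(ry)$, which vanishes on the flat part of the boundary, and let $r\to1^-$. By~\eqref{eq:boundary},~\eqref{eq:volume} and~\eqref{eq:Lambda},
\[\Vert u(p)\Vert\leq C\Lambda^\rho e^{\Lambda(\varphi_*-\pi/2)}+C\eps\Lambda^{\rho-1}e^{\Lambda\varphi_*}=2C\Lambda^\rho e^{\Lambda(\varphi_*-\pi/2)}\,.\]
The constant does not depend on $p\in\Gamma\cap\bb^+$, so~\eqref{eq:omega} concludes the argument.
\end{proof}

\subsection{The lower bound}\label{subsec:lower}

We construct a harmonic field that concentrates along the curve $t\mapsto p_t$, except at its two ends. The concentration at $p$ is what produces the factor $\Lambda^\rho$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ball}]
Choose $p$ with $\varphi_0=\varphi_*$ and set
\[k(\zeta):=\zeta^m\Big(\zeta-\frac\pi2\Big)^me^{\zeta^2+\Lambda(\zeta-\pi/2)}\,.\]
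For $y\in\bb^+$, define
\[Y(y):=\frac1{2\pi i}\int_{\re\zeta=\pi}Z(y,\zeta)\,k(\zeta)\,d\zeta\,,\qquad\widetilde Y(y):=\frac{Q_0(y)^{-q}}{2\pi i}\int_{\re\zeta=\pi}\nabla Q(y,\zeta)\,k(\zeta)\,d\zeta\,.\]
The field $Y$ is harmonic, and its line of integration may be moved to any abscissa in $(\varphi(y),\pi]$. The integrand of $\widetilde Y$ is entire. Moving its line to $\re\zeta=0$, we find that
\begin{equation}\label{eq:tildeY}
|\widetilde Y|+|\nabla\widetilde Y|\leq Ce^{-\pi\Lambda/2}\quad\text{in }\bb^+\,.
\end{equation}

\emph{Step 1: a global estimate.} With $\widehat\varphi:=\min(\varphi,\frac\pi2-\varphi)$, we claim that
\begin{equation}\label{eq:Y}
|Y-\widetilde Y|\leq CN\Lambda^\rho\,(1+\Lambda\widehat\varphi)^m\,e^{\Lambda(\varphi-\pi/2)}\quad\text{in }\bb^+\,.
\end{equation}
We integrate along $\zeta=\varphi+\frac1\Lambda+is$. For $z\notin(-\infty,0]$ we have $|z^{-q}-1|\leq C|z-1|(1+|z|^{-q})$, as one sees by separating the cases $|z-1|\leq\frac12$ and $|z-1|>\frac12$. Take $z=Q/Q_0$ and note that $|Q-Q_0|\leq Ne^{|s|}$. By~\eqref{eq:lowerQ},
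\[|Q^{-q}-Q_0^{-q}|\,|\nabla Q|\leq CNe^{2|s|}\,\big[|s|+1/\Lambda\big]^{-q}\,\big[\,|d-|s||+1/\Lambda\,\big]^{-q}\,.\]
On the other hand, $\min(|\zeta|,|\zeta-\frac\pi2|)\leq(1+\Lambda\widehat\varphi)(|s|+1/\Lambda)$, whence
\[|k(\zeta)|\leq C(1+\Lambda\widehat\varphi)^m\,(|s|+1/\Lambda)^m\,(1+|s|)^m\,e^{-s^2}e^{\Lambda(\varphi-\pi/2)}\,.\]
Since $m\geq q$, we have $(|s|+1/\Lambda)^m[|s|+1/\Lambda]^{-q}\leq(1+|s|)^m$. Multiplying the two displayed bounds and using~\eqref{eq:integrals}, we obtain~\eqref{eq:Y}.

\emph{Step 2: the value at $p$.} We claim that, for large $\Lambda$,
\begin{equation}\label{eq:Yp}
|Y(p)|\geq c\,\Lambda^{2\rho}e^{\Lambda(\varphi_0-\pi/2)}\,.
\end{equation}
We integrate along $\zeta=\varphi_0+w/\Lambda$ with $\re w=1$. By~\eqref{eq:Q}, $Q(p,\zeta)=N(p)(1-\cos(w/\Lambda))$. The function $\partial_mQ(p,\zeta)=2(\xi_0+\cos\zeta)p_m-2\sin\zeta$ vanishes at $\varphi_0$, with derivative $-2(p_m\sin\varphi_0+\cos\varphi_0)\neq0$. Therefore, as $\Lambda\to+\infty$, the last component $Z_m$ of $Z$ satisfies
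\[\Lambda^{-m}e^{\Lambda(\pi/2-\varphi_0)}Z_m(p,\zeta)\,k(\zeta)\longrightarrow\kappa'\,w^{-m}e^w\]
for some constant $\kappa'\neq0$. Let $s=\im\zeta$. We have $|\partial_mQ(p,\zeta)|\leq Ce^{|s|}|w|/\Lambda$ and, by~\eqref{eq:lowerQ}, $|Q(p,\zeta)|\geq c(2+|s|)^{-2}|w|^2/\Lambda^2$. The factor $e^{-s^2}$ in $|k|$ absorbs all growth in $s$, so the left-hand side is bounded by $C|w|^{-m}$. This is integrable because $m\geq2$. By dominated convergence,
\[\Lambda^{1-m}e^{\Lambda(\pi/2-\varphi_0)}\,Y_m(p)\longrightarrow\frac{\kappa'}{2\pi i}\int_{\re w=1}w^{-m}e^w\,dw=\frac{\kappa'}{(m-1)!}\neq0\,.\]
Since $m-1=2\rho$, this proves~\eqref{eq:Yp}.

\emph{Step 3: cutting off near the wall.} Fix a unit vector $a\in A$. Set $u:=\Lambda^{-\rho}\chi(\Lambda\varphi)M^*_{Y-\widetilde Y}\,a$ in $\bb^+$ and $u:=0$ in $\bb\setminus\bb^+$. Then $u$ is $\Cl^\infty$ and vanishes in a neighborhood of the wall. By~\eqref{eq:Y} and the inequality $\widehat\varphi\leq\frac\pi2-\varphi$, we have $\Vert u\Vert\leq C$. Since $M_Y^*a$ is monogenic,
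\[\Lambda^\rho\,\debar u=\Lambda\chi'(\Lambda\varphi)\,M_{\nabla\varphi}M^*_{Y-\widetilde Y}\,a-\chi(\Lambda\varphi)\,\debar\big(M^*_{\widetilde Y}a\big)\,.\]
The first term is supported where $\Lambda\varphi\leq2$, and the factor $N$ in~\eqref{eq:Y} compensates for $|\nabla\varphi|=2/N$. Together with~\eqref{eq:tildeY}, this gives $\Vert\debar u\Vert\leq C\Lambda e^{-\pi\Lambda/2}=C\eps$. Thus, $u/C\in\U^h_\eps(\bb)$. Finally,~\eqref{eq:Yp} and~\eqref{eq:tildeY} give $\Vert u(p)\Vert\geq c\Lambda^\rho e^{\Lambda(\varphi_*-\pi/2)}$, which is the required bound by~\eqref{eq:omega}.
\end{proof}

\section{Stability of the Representation Formula}\label{sec:stability}

We now return to functions on $\Omega_D$. Throughout this section, $\Gamma$ is a nonempty invariant compact subset of $D$. We assume that some step is long: otherwise all slices coincide and every function satisfies~\eqref{eq:RF}.

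\subsection{Reduction to the walls}

\begin{definition}
For $\eps\geq0$, let $\F_\eps$ be the set of those $f:\Omega_D\to A$ such that, for all $J\in\torus$,
\[f^J\in\Cl^1(D,A)\,,\qquad\Vert f^J\Vert\leq1\,,\qquad\Vert\debar_Jf^J\Vert\leq\eps\,.\]
For $f\in\F_\eps$, we set
\[\err_\Gamma(f):=\sup_{I,J\in\torus}\max_\Gamma\Vert f^J-R_{J,I}f^I\Vert\,,\qquad\dist_\Gamma(f):=\inf_g\,\sup_{\Omega_\Gamma}\Vert f-g\Vert\,,\]
where $g$ ranges over the strongly $T$-regular functions on $\Omega_D$.
\end{definition}

Thus, $\err_\Gamma(f)$ is the largest error in~\eqref{eq:RF} over $\Omega_\Gamma$. No continuity across the slices is required of $f$.

\begin{lemma}\label{lem:dist}
If $D$ is bounded and $f\in\F_\eps$, then
\[(1+2^{\tau/2})^{-1}\err_\Gamma(f)\leq\dist_\Gamma(f)\leq\err_\Gamma(f)+2^{\tau/2}\eps\diam D\,.\]
\end{lemma}

\begin{proof}
Subtracting a $T$-function from $f$ does not change $f^J-R_{J,I}f^I$, so Lemma~\ref{lem:R} gives the first inequality. For the second one, Proposition~\ref{prop:standard} provides a monogenic $\widetilde u$ with $\Vert f^O-\widetilde u\Vert\leq\eps\diam D$. Then $g:=\ext\widetilde u$ is strongly $T$-regular and $f^J-g^J=(f^J-R_{J,O}f^O)+R_{J,O}(f^O-\widetilde u)$.
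\end{proof}

\begin{proposition}\label{prop:reduction}
Let $\mu(\eps)$ be the supremum of $\max_\Gamma\Vert u\Vert$ over all long steps $h$ and all $u\in\U^h_\eps(D)$. Then
\[2^{-\tau/2}\mu(\eps)\leq\sup_{f\in\F_\eps}\err_\Gamma(f)\leq\tau\,2^{\tau+1}\mu(\eps)\,.\]
More precisely, to each such $u$ there corresponds an $f\in\F_\eps$ with $\err_\Gamma(f)\geq2^{-\tau/2}\max_\Gamma\Vert u\Vert$. This $f$ is $\Cl^\infty$ if $u$ is $\Cl^\infty$ and vanishes near $W_h$.
\end{proposition}

\begin{proof}
Take $f\in\F_\eps$ and $I,J\in\torus$. Set $J^{(h)}:=(J_1,\ldots,J_h,I_{h+1},\ldots,I_\tau)$ and, in the notation of Lemma~\ref{lem:walls}, $w_h:=u^{J^{(h)}}-u^{J^{(h-1)}}$. If the $h$-th step is not long, then $J_h=\pm I_h$ and $w_h\equiv0$. If it is long, then $2^{-1-\tau/2}w_h\in\U^h_\eps(D)$ by Lemmas~\ref{lem:R} and~\ref{lem:walls}. Since $u^J-u^I=w_1+\ldots+w_\tau$, the upper bound follows from~\eqref{eq:difference} and Lemma~\ref{lem:R}.

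Conversely, let the $h$-th step be long and $u\in\U^h_\eps(D)$. The function $\ext u$ vanishes where $x^h=0$. Set $f(x):=0$ at these points and
\[f(x):=2^{-\tau/2}\,\frac{\langle x^h,O_h\rangle^2}{\Vert x^h\Vert^2}\,(\ext u)(x)\]
elsewhere. Then $f^J=2^{-\tau/2}\langle J_h,O_h\rangle^2R_{J,O}u$, so $f\in\F_\eps$ by Lemma~\ref{lem:R}. Choosing $I$ with $I_h\perp O_h$, we get $f^O-R_{O,I}f^I=2^{-\tau/2}u$. If $u$ is $\Cl^\infty$ and vanishes near $W_h$, then $\ext u$ is $\Cl^\infty$ and vanishes near $\{x^h=0\}$, so $f$ is $\Cl^\infty$.
\end{proof}

\subsection{The stability theorems}

\begin{theorem}[Representation Formula with sharp error]\label{thm:main}
Assume one of the following.
\begin{enumerate}
\item $\Omega_D$ is the open unit ball of $V$ and
\[\theta:=1-\frac2\pi\,\max_{x\in\Omega_\Gamma}\ \max_{h\ \mathrm{long}}\ \arctan\frac{2\Vert x^h\Vert}{1-\Vert x\Vert^2}\,.\]
\item $T=(0,n)$, the domain $D$ is bounded and simply connected, and $\theta:=\min_\Gamma\theta_D$, where $\theta_D$ is the harmonic measure of Theorem~\ref{thm:planar}.
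\end{enumerate}
If $\theta<1$, then
\[\sup_{f\in\F_\eps}\err_\Gamma(f)\ \asymp\ \sup_{f\in\F_\eps}\dist_\Gamma(f)\ \asymp\ \eps^\theta\Big(\log\frac1\eps\Big)^{\frac{m-1}2-\theta}\,.\]
The same holds if the suprema are restricted to $\F_\eps\cap\Cl^\infty(\Omega_D,A)$. If $\theta=1$, then $\err_\Gamma(f)=0$ for all $f\in\F_\eps$.
\end{theorem}

\begin{proof}
A long step with $\Gamma\subset W_h$ contributes $0$ to $\mu(\eps)$. This settles the case $\theta=1$. By Theorem~\ref{thm:ball} or Theorem~\ref{thm:planar}, any other long step contributes a term of order $\omega_{\theta_h}(\eps)$, and $\theta$ is the least of these exponents $\theta_h$. Hence $\mu(\eps)\asymp\omega_\theta(\eps)$, and the lower bound is achieved by $\Cl^\infty$ functions vanishing near the relevant wall. Proposition~\ref{prop:reduction} gives the assertions on $\err_\Gamma$. Lemma~\ref{lem:dist} gives those on $\dist_\Gamma$, because $\eps=o(\omega_\theta(\eps))$.
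\end{proof}

\begin{example}[Concentric balls]
If $\Omega_D$ is the unit ball and $\Omega_\Gamma$ is the closed ball of radius $r\in(0,1)$ centered at $0$, then $\theta=1-\frac4\pi\arctan r$, whatever $A$ and $T$ are. For $r=\sqrt2-1$ we get $\theta=\frac12$. The worst error then has order $(\eps/\log\frac1\eps)^{1/2}$ for slice-regularity over $\hh$ or $\oo$, where $m=1$. It has order exactly $\eps^{1/2}$ for quaternionic $(1,3)$-regularity, where $m=2$.
\end{example}

\begin{theorem}[Representation Formula with H\"older error]\label{thm:holder}
On every $T$-symmetric $T$-slice domain $\Omega_D$ and for every $\Gamma$, there exist $C>0$ and $\gamma\in(0,1]$ such that
\[\err_\Gamma(f)\leq C\eps^\gamma\qquad\text{for all }\eps\in[0,1],\ f\in\F_\eps\,.\]
If $D$ is bounded and $\Gamma\not\subset W_h$ for some long step $h$, then $\gamma=1$ is impossible.
\end{theorem}

\begin{proof}
It suffices to bound $\mu(\eps)$ for small $\eps>0$. Choose a bounded domain $G\subseteq D$ that contains $\Gamma$ and a ball of radius $R\leq1$ centered at a point of $\rr_{0,t_0}\times\{0\}$. Let $G_0$ be the concentric ball of radius $R/4$ and take $u\in\U^h_\eps(D)$. Since $1-\frac4\pi\arctan\frac14>\frac12$, Theorem~\ref{thm:ball} gives, after rescaling, $\Vert u\Vert\leq C\eps^{1/2}$ in $G_0$. By Proposition~\ref{prop:standard}, there is a harmonic function $\widetilde u$ on $G$ with $\Vert u-\widetilde u\Vert\leq C\eps$. By the theorem of Korevaar and Meyers~\cite{km}, there is $\gamma_0\in(0,1]$, depending only on $\Gamma,G_0,G$, such that
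\[\sup_\Gamma|\phi|\leq\Big(\sup_{G_0}|\phi|\Big)^{\gamma_0}\Big(\sup_G|\phi|\Big)^{1-\gamma_0}\]
for all harmonic $\phi:G\to\rr$. Applying this to the components of $\widetilde u$, we get $\max_\Gamma\Vert u\Vert\leq C\eps^{\gamma_0/2}$.

For the last assertion, include $D$ in the ball $R'\bb$ with $R'\geq1$. If $u\in\U^h_\eps(\bb)$, then $y\mapsto u(y/R')$ belongs to $\U^h_\eps(D)$. Theorem~\ref{thm:ball} gives $\mu(\eps)\geq c\,\omega_\theta(\eps)$ for some $\theta<1$.
\end{proof}

\section{Sufficient families of slices}\label{sec:slices}

In this section the Cauchy-Riemann equations hold exactly, but only on some slices, and no boundedness is assumed. We fix a nonempty set $E\subseteq\torus$. Sign changes do not alter a slice, so we assume that they preserve $E$.

\subsection{Separable functions}

\begin{definition}
A function $f:\Omega_D\to A$ is \emph{$E$-regular} if $f^J\in\Cl^1(D,A)$ and $\debar_Jf^J\equiv0$ for all $J\in E$.

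A function $g:E\to\rr$ is \emph{separable} if, for each $h\in\{1,\ldots,\tau\}$, it extends to a function $g_h:\torus\to\rr$ that is unaffected by sign changes and does not depend on $J_h$. It is \emph{continuously separable}, or \emph{polynomially separable}, if all the $g_h$ can be chosen continuous, or polynomial, respectively.
\end{definition}

\begin{remark}\label{rmk:chains}
Call two points of $E$ \emph{chained} if they are joined by a finite sequence in $E$ whose consecutive terms differ in one component only. The separable functions are exactly the functions that are constant on the classes of this equivalence relation. In particular, they are all constant if $\tau=1$ or if $E=\torus$.
\end{remark}

The next lemma will turn separable functions into counterexamples.

\begin{lemma}\label{lem:P}
Let $\tau\geq2$ and $\ell\geq1$. There is a nonzero monogenic polynomial $P(\alpha,\beta)=\sum_{\kk\in\nn^\tau}\beta^\kk P_\kk(\alpha)$ such that each $\kk$ with $P_\kk\not\equiv0$ has at most one entry smaller than $\ell$.
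\end{lemma}

\begin{proof}
The operator $\debar$ maps homogeneous polynomials of degree $\nu$ to homogeneous polynomials of degree $\nu-1$. Its kernel in degree $\nu$ thus has real dimension at least
\[\Big(\binom{\nu+m}m-\binom{\nu+m-1}m\Big)\dim A=\binom{\nu+m-1}{m-1}\dim A\,,\]
which grows like $\nu^{m-1}$. Only $O(\nu^{m-2})$ monomials of degree $\nu$ have two $\beta$-exponents smaller than $\ell$. For large $\nu$, some nonzero element of the kernel contains none of them.
\end{proof}

\subsection{The Representation Formula along a family of slices}

\begin{theorem}[Representation Formula along $E$]\label{thm:slices}
Let $\Omega_D$ be any $T$-symmetric $T$-slice domain and let $I,J\in E$. Formula~\eqref{eq:RF} holds throughout $D$:
\begin{enumerate}
\item for all $E$-regular $f$ if, and only if, $I$ and $J$ are chained;
\item for all continuous $E$-regular $f$ if, and only if, $g(I)=g(J)$ for all continuously separable $g$;
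\item for all $E$-regular $f$ that are $\Cl^\infty$ near some point of $\Omega_D\cap\rr_{0,t_0}$ if, and only if, $g(I)=g(J)$ for all polynomially separable $g$.
\end{enumerate}
If the condition in {\it 3} fails, then~\eqref{eq:RF} fails for a polynomial $E$-regular function. Hence the criterion in {\it 3} also applies to the classes of $\Cl^\infty$, of real analytic and of polynomial functions.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $f$ be $E$-regular and, for $L\in\torus$, set $u^L:=R_{O,L}f^L$. By Lemma~\ref{lem:R}, $u^L$ is monogenic for $L\in E$. By~\eqref{eq:difference}, we must show that $u^I=u^J$. Lemma~\ref{lem:walls} and property {\it 2} in Proposition~\ref{prop:standard} give:
\begin{equation}\label{eq:move}
u^L=u^{L'}\ \text{ if both are monogenic and }L,L'\text{ differ in one component only.}
\end{equation}
This settles case {\it 1}.

In case {\it 2}, the map $(L,y)\mapsto u^L(y)$ is continuous on $\torus\times D$. For $L$ in the closure $\overline E$, the function $u^L$ is a locally uniform limit of monogenic functions, hence monogenic by property {\it 1} in Proposition~\ref{prop:standard}. Fix $y\in D$, $a\in A$ and set $g(L):=\langle u^L(y),a\rangle$ on $\overline E$. Let $\pi_h$ be the projection that forgets the $h$-th component. By~\eqref{eq:move}, $g=\widehat g_h\circ\pi_h$ for a function $\widehat g_h$ on $\pi_h(\overline E)$, which is continuous because $\overline E$ is compact. Extend $\widehat g_h$ to $\pi_h(\torus)$ by Tietze's theorem, compose with $\pi_h$ and average over the sign changes. The result still equals $g$ on $E$, by Lemma~\ref{lem:walls}. Thus, $g|_E$ is continuously separable and $g(I)=g(J)$. As $y$ and $a$ were arbitrary, $u^I=u^J$.

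In case {\it 3}, let $f$ be $\Cl^\infty$ near the point $\alpha_0$ of the mirror and set $p:=(\alpha_0,0)$. Then $u^L$ is $\Cl^\infty$ near $p$ for every $L\in\torus$. Its derivatives at $p$ are polynomial in $L$, by the chain rule and because $J_K^{-1}=\pm J_K$ with a sign depending only on $K$. Fix $\kk\in\nn^{m+1}$, $a\in A$ and set
\[g_h(L):=\big\langle(\mathcal D_{h,\kk}u^L)(p),a\big\rangle\qquad\text{for }L\in\torus\,.\]
This polynomial function only involves the restriction of $u^L$ to $W_h$. By Lemma~\ref{lem:walls}, it is unaffected by sign changes and does not depend on $L_h$. For $L\in E$, it equals $g(L):=\langle\partial^\kk u^L(p),a\rangle$, whatever $h$ is. Thus, $g$ is polynomially separable and $g(I)=g(J)$. The real analytic functions $u^I$ and $u^J$ therefore have the same Taylor series at $p$, and they coincide in $D$.

\emph{Necessity.} Let $g$ be separable, of the kind considered, with $g(I)\neq g(J)$; in case {\it 1}, such a $g$ exists by Remark~\ref{rmk:chains}. Necessarily, $\tau\geq2$. In cases {\it 1} and {\it 2}, set $\ell:=1$. In case {\it 3}, by freezing $L_h$ and averaging over the sign changes, we represent each $g_h$ by a polynomial in the vectors $L_j$, $j\neq h$, that is even in each of them. We then take $\ell\geq1$ no smaller than the degrees of these polynomials.

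Let $P$ be as in Lemma~\ref{lem:P}. For each $\kk$ occurring in $P$, choose $h(\kk)$ such that $k_j\geq\ell$ for all $j\neq h(\kk)$. If $K$ is the set of those $j$ with $k_j$ odd, then $\phi_\kk:=\ext(\beta^\kk P_\kk)$ has the form
\[\phi_\kk(x)=\Big(\prod_{j=1}^\tau\Vert x^j\Vert^{2\lfloor k_j/2\rfloor}\Big)\,\widetilde\phi_\kk(x)\,.\]
Here $\widetilde\phi_\kk$ is the polynomial obtained from $O_K^{-1}P_\kk(x^0)$ by successive left multiplications by the $x^j$ with $j\in K$, starting from the largest index. On the open set where $x^j\neq0$ for all $j\neq h(\kk)$, the formula $G_\kk(\alpha+\beta L):=g_{h(\kk)}(L)$ defines a function $G_\kk$. Outside this set $\phi_\kk$ vanishes, and we put $G_\kk:=0$. Define
\[f:=\sum_\kk G_\kk\,\phi_\kk\,.\]
In case {\it 2}, each $G_\kk$ is bounded, and continuous on that open set, so $f$ is continuous. In case {\it 3}, $G_\kk$ is given there by a sum of monomials in the vectors $x^j/\Vert x^j\Vert$, $j\neq h(\kk)$, whose degree in the $j$-th vector is even and at most $k_j$. The factors $\Vert x^j\Vert^{2\lfloor k_j/2\rfloor}$ clear all denominators, so $f$ is a polynomial.

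In every case, $f^L=\sum_\kk g_{h(\kk)}(L)R_{L,O}(\beta^\kk P_\kk)$, which equals $g(L)R_{L,O}P$ for $L\in E$. Hence $f$ is $E$-regular. However,
\[f^J-R_{J,I}f^I=\big(g(J)-g(I)\big)\,R_{J,O}P\]
is a nonzero polynomial, so it does not vanish identically in $D$.
\end{proof}

When~\eqref{eq:RF} holds for all $I,J\in E$, the functions $u^J$ with $J\in E$ equal a single monogenic function $u$. Then $f$ agrees with the strongly $T$-regular function $\ext u$ on all slices indexed by $E$. For $E=\torus$, case {\it 1} therefore contains~\cite[Theorem 7.7]{unifiedtheory}. For smooth functions, far fewer slices suffice.

\begin{corollary}[Forelli-type theorem]\label{cor:forelli}
Assume that no nonzero polynomial function on $\torus$ vanishes on $E$, as happens if $E$ has positive measure. If $f$ is $E$-regular and $\Cl^\infty$ near one point of $\Omega_D\cap\rr_{0,t_0}$, then $f$ agrees with a strongly $T$-regular function on all slices indexed by $E$. If $f$ is $E$-regular and real analytic, then $f$ itself is strongly $T$-regular.
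\end{corollary}

\begin{proof}
The sign changes permute the components of $\torus$ transitively. A set $E$ of positive measure thus has positive measure in each component and satisfies the assumption.

If $g$ is polynomially separable, then $g_1=\ldots=g_\tau$ on $E$, whence on $\torus$. This common function depends on no component, so it is constant. Theorem~\ref{thm:slices} now gives a strongly $T$-regular $\widetilde f$ that agrees with $f$ on the slices indexed by $E$. Suppose $f$ is real analytic and let $\Pi$ be a homogeneous term of the Taylor series of $f-\widetilde f$ at a point of the mirror. Then $\Pi(\alpha+\beta J)=0$ for all $\alpha,\beta$ and all $J\in E$, whence for all $J\in\torus$. Thus, $\Pi\equiv0$ and $f=\widetilde f$ in the connected set $\Omega_D$.
\end{proof}

The three criteria in Theorem~\ref{thm:slices} are distinct, and none of them is automatic.

\begin{example}[Paravectors]
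Let $A=C\ell(0,4)$, $V=\rr^5$, $T=(0,2,4)$ and $0<\kappa<1$. For an interval $\Theta\subseteq\rr$, let $E$ consist of the points
\[J(s):=(e_1\cos s+e_2\sin s,\ e_3\cos\kappa s+e_4\sin\kappa s)\,,\qquad s\in\Theta\,,\]
and of their images under sign changes.
\begin{itemize}
\item Let $\kappa=a/b$ be rational and $\Theta=\rr$. Then $\cos2as=\cos2b\kappa s$ is polynomially separable and not constant. The formula fails along $E$ for some polynomial function.
\item Let $\kappa$ be irrational and $\Theta=[0,1]$. The functions $e^{i(j+k\kappa)s}$ with $j,k\in\zz$ are linearly independent on $\Theta$, so Corollary~\ref{cor:forelli} applies. The formula holds along $E$ for smooth functions, although distinct slices of the family meet only in the real axis. It fails for some continuous function, because $s=\arccos|\langle J_1,e_1\rangle|=\kappa^{-1}\arccos|\langle J_2,e_3\rangle|$ is continuously separable.
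\item Let $\kappa$ be irrational and $\Theta=\rr$. Then $E$ is dense in $\torus$, so continuously separable functions are constant and the formula holds for continuous functions. It fails for some discontinuous function, because $J(s)$ and $J(s')$ are chained only if $s-s'\in\pi\zz+\kappa^{-1}\pi\zz$.
\end{itemize}
\end{example}

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

We check here that the usual proofs of the facts in Subsection~\ref{subsec:monogenic} need nothing beyond~\eqref{eq:clifford}.

\begin{proof}[Proof of Proposition~\ref{prop:standard}]
\begin{enumerate}
\item By~\eqref{eq:clifford}, $\big(\sum_jM_j^*\partial_j\big)\debar=\Delta$. Weyl's lemma applies.
\item Let $y_m=\beta_h$. A monogenic function and all its derivatives satisfy $\partial_mu=-M_m^*\sum_{j<m}M_j\partial_ju$. Iterating this identity defines $\mathcal D_{h,\kk}$. If $u$ vanishes on the nonempty set $W_h$, then so do all its derivatives, and $u\equiv0$ in $D$ by analyticity.
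\item Wherever $X$ is harmonic,~\eqref{eq:clifford} gives $\sum_k\partial_k(M_X^*M_ku)=M_X^*\debar u$. Apply the divergence theorem to $G$ minus a small ball centered at $p$ and let the radius tend to $0$. If $\mathbf n$ is the outer unit normal, we obtain
\[u(p)=\int_{\partial G}M_X^*M_{\mathbf n}u-\int_GM_X^*\debar u\,,\]
and the inequality follows.
\item Set $\widetilde u(y):=u(y)-\int_GM^*_{\E(y-z)}\debar u(z)\,dz$. As a distribution, $\E$ is a gradient whose divergence is the Dirac mass at $0$. By~\eqref{eq:clifford}, $\debar\widetilde u=0$ in the sense of distributions, so the continuous function $\widetilde u$ is monogenic. The estimate follows from $\int_{|y|<R}|\E|=R$.
\item By~\eqref{eq:clifford}, $\debar(M_X^*a)=\sum_{j,k}(\partial_kX_j)M_kM_j^*a=(\dv X)\,a=0$.\qedhere
\end{enumerate}
\end{proof}

\begin{thebibliography}{99}

\bibitem{arrv}
G.~Alessandrini, L.~Rondi, E.~Rosset, and S.~Vessella.
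\newblock The stability for the Cauchy problem for elliptic equations.
\newblock {\em Inverse Problems}, 25(12):123004, 2009.

\bibitem{bp}
G.~Binosi and A.~Perotti.
\newblock Dunkl regularity over alternative $*$-algebras.
\newblock arXiv:2602.01907, 2026.

\bibitem{carleman}
T.~Carleman.
\newblock {\em Les fonctions quasi analytiques}.
\newblock Gauthier-Villars, Paris, 1926.

\bibitem{cgss}
F.~Colombo, G.~Gentili, I.~Sabadini, and D.~Struppa.
\newblock Extension results for slice regular functions of a quaternionic variable.
\newblock {\em Adv. Math.}, 222(5):1793--1808, 2009.

\bibitem{css}
F.~Colombo, I.~Sabadini, and D.~C. Struppa.
\newblock {\em Noncommutative functional calculus}, volume 289 of {\em Progress in Mathematics}.
\newblock Birkh\"auser, Basel, 2011.

\bibitem{drs}
X.~Dou, G.~Ren, and I.~Sabadini.
\newblock Extension theorem and representation formula in non-axially symmetric domains for slice regular functions.
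\newblock arXiv:2003.10487, 2020.

\bibitem{forelli}
F.~Forelli.
\newblock Pluriharmonicity in terms of harmonic slices.
\newblock {\em Math. Scand.}, 41:358--364, 1977.

\bibitem{fm}
M.~Fried and R.~E. MacRae.
\newblock On curves with separated variables.
\newblock {\em Math. Ann.}, 180:220--226, 1969.

\bibitem{local}
G.~Gentili and C.~Stoppato.
\newblock A local representation formula for quaternionic slice regular functions.
\newblock arXiv:2005.01077, 2020.

\bibitem{advances}
G.~Gentili and D.~C. Struppa.
\newblock A new theory of regular functions of a quaternionic variable.
\newblock {\em Adv. Math.}, 216(1):279--301, 2007.

\bibitem{beyond}
R.~Ghiloni and C.~Stoppato.
\newblock Quaternionic slice regularity beyond slice domains.
\newblock arXiv:2312.13982, 2023.

\bibitem{unifiednotion}
R.~Ghiloni and C.~Stoppato.
\newblock A unified notion of regularity in one hypercomplex variable.
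\newblock {\em J. Geom. Phys.}, 202:Paper No. 105219, 2024.

\bibitem{unifiedtheory}
R.~Ghiloni and C.~Stoppato.
\newblock A unified theory of regular functions of a hypercomplex variable.
\newblock arXiv preprint, first posted in August 2024.

\bibitem{ghs}
K.~G\"urlebeck, K.~Habetha, and W.~Spr\"o{\ss}ig.
\newblock {\em Holomorphic functions in the plane and $n$-dimensional space}.
\newblock Birkh\"auser, Basel, 2008.

\bibitem{hsx}
Q.~Huo, I.~Sabadini, and Z.~Xu.
\newblock On the Fueter-Sce theorem and Cauchy-Kovalevskaya extensions over alternative $*$-algebras.
\newblock arXiv:2603.15014, 2026.

\bibitem{km}
J.~Korevaar and J.~L.~H. Meyers.
\newblock Logarithmic convexity for supremum norms of harmonic functions.
\newblock {\em Bull. London Math. Soc.}, 26(4):353--362, 1994.

\bibitem{pommerenke}
Ch.~Pommerenke.
\newblock {\em Boundary behaviour of conformal maps}.
\newblock Springer, Berlin, 1992.

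\bibitem{ransford}
T.~Ransford.
\newblock {\em Potential theory in the complex plane}.
\newblock Cambridge University Press, Cambridge, 1995.

\bibitem{xs}
Z.~Xu and I.~Sabadini.
\newblock Generalized partial-slice monogenic functions.
\newblock {\em Trans. Amer. Math. Soc.}, 378(2):851--883, 2025.

\bibitem{xsoct}
Z.~Xu and I.~Sabadini.
\newblock Generalized partial-slice monogenic functions: the octonionic case.
\newblock arXiv:2503.12409, 2025.

\bibitem{yarmukhamedov}
Sh.~Yarmukhamedov.
\newblock A Carleman function and the Cauchy problem for the Laplace equation.
\newblock {\em Sibirsk. Mat. Zh.}, 45(3):702--719, 2004.

\end{thebibliography}

\end{document}
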